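\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Sharp quasi-convexity of energy functions]
{Sharp quasi-convexity of energy functions along Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed Riemannian manifold and a homotopy class of maps from it to a
closed surface of genus $g$. We prove that the harmonic-map energy, as a
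function of the hyperbolic target, is $Cg^2$-quasi-convex along
Teichm\"uller geodesics, where $C$ is absolute. No hypothesis on the
homotopy class is needed, and the order $g^2$ is optimal even for the
identity map. We also show that the optimal constant in the Lenzhen--Rafi
theorem on hyperbolic length has order $g$, and we extend that theorem to
curves with self-intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. A nonnegative
function $f$ on the Teichm\"uller space $\mathcal T(S)$ is
\emph{$K$-quasi-convex} if
\[
 f(X_b)\le K\max\{f(X_a),f(X_c)\}\qquad(a<b<c)
\]
for every Teichm\"uller geodesic $t\mapsto X_t$. Lenzhen and Rafi
\cite[Theorem~A]{LR} established this property for the hyperbolic and
extremal lengths of simple closed curves, with an unspecified constant
depending on $S$. They also showed that these functions need not be convex.
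Fortier Bourque and Rafi \cite{FR} later showed that extremal length can
have local maxima.

\medskip
\noindent\textbf{Energy functions.}
Given a closed connected Riemannian manifold $M$ and a continuous map
$u_0\colon M\to S$, put
\[
 \mathcal E_{u_0}(X)=\inf_{u\simeq u_0}\frac12\int_M|du|^2,
 \qquad X\in\mathcal T(S),
\]
where $u$ runs over Lipschitz maps to the hyperbolic surface $X$. The
infimum is attained by a harmonic map \cite{ES}. Kim, Wan and Zhang
\cite[Theorem~1.1]{KWZ} proved that $\mathcal E_{u_0}$ is quasi-convex
under a \emph{filling hypothesis}: the image of $\pi_1(M)$ must contain
representatives of a filling family of simple closed curves. Their constant
depends on $S$, on $M$ and its metric, on $u_0$, and on the chosen family.
We remove the hypothesis and every dependence except that on the genus, and
we determine the order of this last dependence.

\begin{theorem}\label{thm:energy}
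There is an absolute constant $C$ such that $\mathcal E_{u_0}$ is
$Cg^2$-quasi-convex for every $M$ and every $u_0\colon M\to S$.
Conversely, for every $g\ge2$ there is a Riemannian metric on $M=S$ for
which $\mathcal E_{\mathrm{id}}$ is not $C^{-1}g^2$-quasi-convex.
\end{theorem}

\medskip
\noindent\textbf{Length functions.}
The exponent comes from a sharp form of the Lenzhen--Rafi theorem.

\begin{theorem}\label{thm:length}
There is an absolute constant $C$ such that $X\mapsto\ell_X(\gamma)$ is
$Cg$-quasi-convex for every closed curve $\gamma$, simple or not. For every
$g\ge2$ there is a simple closed curve whose length is not
$C^{-1}g$-quasi-convex.
\end{theorem}

As in \cite{LR}, we control the horizontal parts of a curve by its length
at a later time and the vertical parts by its length at an earlier time.
Instead of the thick--thin comparison of \cite{Rafi}, we use the
quasihyperbolic metric of the complement of the zeros of the quadratic
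differential. Passing to this metric costs one factor of $g$, and the work
lies in losing no second factor in the thin parts. There we use Minsky's
distinction between flat and expanding annuli \cite{Minsky} and an estimate
modeled on that of Beardon and Pommerenke \cite{BP}.

\medskip
\noindent\textbf{From lengths to energies.}
The passage to energies works for any three hyperbolic structures.

\begin{theorem}\label{thm:transfer}
Let $X,X',Y\in\mathcal T(S)$ and $K\ge1$. Suppose that
\begin{equation}\label{eq:hyp}
 \ell_Y(\gamma)\le K\bigl(\ell_X(\gamma)+\ell_{X'}(\gamma)\bigr)
\end{equation}
for all simple closed curves. Then \eqref{eq:hyp} holds for all closed
curves, and there is a $\pi_1(S)$-equivariant map
$\widetilde X\times\widetilde X'\to\widetilde Y$ which is
$(K+1)$-Lipschitz for the sum metric. Consequently, for all $M$ and $u_0$,
\begin{equation}\label{eq:sqrt}
 \mathcal E_{u_0}(Y)^{1/2}\le
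 (K+1)\bigl(\mathcal E_{u_0}(X)^{1/2}+\mathcal E_{u_0}(X')^{1/2}\bigr).
\end{equation}
\end{theorem}

For two surfaces, W.~Thurston \cite{WT} showed that simple curves determine
the best Lipschitz constant. Our proof uses D.~Thurston's positivity
theorem for skein algebras \cite{DT}, followed by a barycenter construction
in the spirit of \cite{BCG}. Together with \cite{LR},
Theorem~\ref{thm:transfer} already removes the filling hypothesis and gives
a constant depending only on $g$. That conclusion does not rely on
Sections~\ref{sec:flat} and~\ref{sec:length}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:flat} collects facts about flat metrics.
Section~\ref{sec:length} proves the linear bound for simple curves.
Section~\ref{sec:energy} proves Theorem~\ref{thm:transfer} and the upper
bounds in Theorems~\ref{thm:energy} and~\ref{thm:length}.
Section~\ref{sec:sharp} constructs the examples. Throughout, the constants
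in $C$, $\lesssim$ and $O(\cdot)$ are absolute; in particular they do not
depend on $g$.

\section{Teichm\"uller geodesics and flat metrics}\label{sec:flat}

Let $X_t$ be the geodesic determined by a quadratic differential $q$ on
$X_0$, and let $a<0<c$. In this section and the next, $q$ has simple zeros.
In natural coordinates for $q$, put
\[
 ds_a^2=e^{4a}dx^2+dy^2,\qquad ds_0^2=dx^2+dy^2,\qquad
 ds_c^2=dx^2+e^{-4c}dy^2.
\]
Each $ds_t$ is the flat metric of a holomorphic quadratic differential on
$X_t$. The induced distances $D_t$ on $\widetilde S$ are
$\mathrm{CAT}(0)$ and have the same geodesics, so
\begin{equation}\label{eq:D}
 \max\{D_a,D_c\}\le D_0\le D_a+D_c.
\end{equation}
The rest of this section concerns any one of these metrics. We write $d(x)$
for the flat distance from $x$ to the zeros, $\dH$ for the hyperbolic
distance, and $\rho$ for the ratio of the hyperbolic to the flat line
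element. The Schwarz lemma gives $\rho\le2/d$.

\subsection{Flat strips}
Let $\alpha$ be a deck transformation representing a simple closed curve,
with flat translation length $\lambda$. Its axes form a \emph{strip} $F$ of
width $W\ge0$. The closure $P$ of a component of $\widetilde S\setminus F$
is a convex half-plane, and we call $\partial P$ a \emph{wall}. A
\emph{period} is a fundamental segment for $\alpha$ in a wall. The total
excess over $\pi$ of the angles of $P$ along a period is a multiple of
$\pi$, and it is nonzero because $F$ is maximal. In particular, every
period contains a zero. For $y\in P$, let $T(y)$ be the distance to $F$,
and call the nearest point of $F$ the \emph{foot} of $y$. Put
$P(s)=\{y\in P:T(y)\le s\}$.

If a geodesic line $G$ crosses $F$, we write $Z=G\cap F$. When $W>0$, the
angle condition for geodesics shows that $Z$ is a straight segment through
the interior of $F$.

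\begin{lemma}\label{lem:strip}
\textup{(a)} A convex set disjoint from $F$ projects to a set of diameter
at most $2\lambda$ in $F$. In particular, the feet of a point for two of
the metrics $D_t$ are at most two periods apart.

\textup{(b)} An axis of a simple closed curve which neither crosses $F$ nor
lies in $F$ meets $F$ in length at most $\lambda$.

\textup{(c)} Let $G$ cross strips $F\ne F'$ of equal or disjoint simple
curves. No point lies both in $Z$ at distance more than $\lambda$ from
$\partial Z$ and in $Z'$ at distance more than $\lambda'$ from
$\partial Z'$.
\end{lemma}

\begin{proof}
For (a), two points of the set and their feet span a quadrilateral with two
angles at least $\pi/2$. By Gauss--Bonnet, the excess of the wall strictly
between the feet is at most $\pi$. The last assertion follows by applying
this to a perpendicular. In (b), the axis meets $F$ along a wall and leaves
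it to the same side at both ends. If the overlap were longer than
$\lambda$, the axis would cross its $\alpha$-translate, contrary to
simplicity. In (c), part (b) gives
$|Z\cap Z'|\le\min\{\lambda,\lambda'\}$, and the claim follows.
\end{proof}

\subsection{Half-balls and enclosed zeros}\label{sub:half}
Fix a simple closed curve $\gamma$ and an axis $G$ of the corresponding
deck transformation. Let $\Omega^\pm$ be the closed half-planes bounded by
$G$. The \emph{curvature} of a zero on the side $\Omega^\pm$ is $\pi$ if
the zero is interior to $\Omega^\pm$, and is the excess over $\pi$ of the
angle of $\Omega^\pm$ if the zero lies on $G$. A \emph{half-ball} is a set
$B(u,r)\cap\Omega^\pm$ with $u\in G$. If its total curvature is $\nu$, its
area is at most $(\pi+\nu)r^2/2$. Similarly, the $r$-neighborhood of a
geodesic segment of length $O(r)$ has area $O((1+k)r^2)$ if it contains $k$
zeros.

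Suppose that $G$ crosses $F$, that $u\in Z$, and that
$r\le\dist(u,\partial Z)$. Then one of the two half-balls of radius $r$ at
$u$ lies in $P\cup\operatorname{int}F$; we say that it \emph{faces} $P$. If
also $r\le W/2$, the half-ball facing the farther wall contains no zero.

Let $\Pi$ be the $\gamma$-invariant lift of a closed curve homotopic to
$\gamma$. A point off $\Pi\cup G$ is \emph{odd} for $\Pi$ if a generic path
from it to a point far from $G$ crosses $\Pi$ and $G$ an odd number of
times in total.

\begin{lemma}\label{lem:odd}
Suppose that $\Pi$ is piecewise geodesic with $k$ corners modulo $\gamma$.
Consider the pairs $(z,\pm)$ such that $z\in\Omega^\pm\setminus\Pi$ is a
zero and the interior points of $\Omega^\pm$ near $z$ are odd. Their total
curvature modulo $\gamma$ is at most $\pi k$.
\end{lemma}

\begin{proof}
For almost every direction, the leaf space of the lifted straight foliation
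is a tree in which distinct zeros have distinct images. Geodesics project
to arcs, and $G$ projects to a line. Hence $\Pi\cup G$ projects to a
subtree with at most $k$ branch points modulo $\gamma$.

The leaves issuing from $z$ bound three sectors of angle $\pi$. A sector
which is odd near $z$ meets $\Pi\cup G$, because it contains points far
from $G$. Thus an odd interior zero gives a branch point. If $z\in G$ has
curvature $\theta$ on the odd side, that side contains a whole sector for a
proportion $\theta/\pi$ of the directions. The other two sectors then
contain the rays of $G$, so $z$ again gives a branch point. Now average
over directions.
\end{proof}

\subsection{Upper bounds for the hyperbolic metric}

\begin{lemma}\label{lem:area}
If $V$ is the flat $r$-neighborhood of a path in $\widetilde S$, the
hyperbolic diameter of the path is at most $\pi\Area(V)/r^2$, where the
area is flat.
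\end{lemma}

\begin{proof}
Uniformize $\widetilde S$ by $\{|\operatorname{Im}\zeta|<\pi/2\}$ so that
two given points of the path are real. Their Euclidean and hyperbolic
distances then agree. Every vertical crosscut between them meets the path,
so it has flat length at least $r$ in $V$. Apply Cauchy--Schwarz on each
crosscut and integrate.
\end{proof}

\begin{lemma}\label{lem:density}
There is a nonempty set $\Sigma$ of $O(g)$ integers with the following
property. Put
\[
 w(r)=\bigl(1+\dist(\log r,\Sigma)\bigr)^{-1}.
\]
If $d(x)=r>0$, then either $\rho(x)\lesssim w(r)/r$, or $x$ lies in a strip
with $\lambda\le rw(r)$ and $W\ge100r$.
\end{lemma}

\begin{proof}
Take a Delaunay triangulation of $S$ with vertices at the zeros \cite{MS}.
It has $O(g)$ edges $\sigma$. Let $\Sigma$ consist of the integers $s$ with
\[
 \sum_\sigma\min\{|\sigma|e^{-s},\,e^s/|\sigma|\}\ge1/100.
\]
Summing over $s$ shows that $\#\Sigma\lesssim g$. Since $\rho\le2/d$, we
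may assume that $\beta=\dist(\log r,\Sigma)$ is large. The edges then split
into long ones, of length $\gtrsim re^\beta$, and short ones, of total
length $\eta\lesssim re^{-\beta}$.

Let $Y\subset S$ be the component of $\{re^{-\beta/2}<d<re^{\beta/2}\}$
containing the image of $x$. The nearest zeros to a point of $Y$ are joined
by short edges. So $d$ has no critical point in $Y$, and $Y$ is an annulus
foliated by level curves. The curve $\{d=s\}$ consists of circular arcs
centered at zeros. Consecutive centers are joined by short edges, each used
at most twice, and at the corner belonging to $\sigma$ the curve turns back
by $O(|\sigma|/s)$. Its total turning $\Theta$ is therefore a nonnegative
multiple of $\pi$, independent of $s$, and its length is $s\Theta+O(\eta)$.

If $\Theta=0$, the level curves are essential and much shorter than their
distance to the zeros. They lie in a flat cylinder of circumference
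$O(\eta)$ and width at least $re^{\beta/2}$. This is the second
alternative.

If $\Theta\ge\pi$, develop $\widetilde Y$ into $\mathbb C$ with a zero
nearest to $x$ at the origin. Move from $x$ along a gradient line of $d$,
and then along a level curve through an angle at most $\beta$. This takes
$O(\beta)$ circuits of $Y$, so the nearest zero moves by $O(\beta\eta)$.
On the region so reached, $d(z)=|z|+O(\beta\eta)$, and
$\beta\eta\ll re^{-\beta/2}$. Hence $\zeta\mapsto xe^\zeta$ lifts to a
holomorphic map from $\{|\zeta|<\beta/4\}$ to $Y$. The Schwarz lemma gives
$r\rho(x)\le8/\beta$.
\end{proof}

We will use that $w(r)/r$ is nonincreasing and that
\begin{equation}\label{eq:w}
 |1/w(r)-1/w(r')|\le|\log(r/r')|.
\end{equation}

\section{Quasi-convexity of length functions}\label{sec:length}

Write $\ell_t=\ell_{X_t}$. This section proves the following estimate.

\begin{theorem}\label{thm:simple}
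For every Teichm\"uller geodesic, all $a<0<c$, and every simple closed
curve $\gamma$, we have
$\ell_0(\gamma)\lesssim g\,(\ell_a(\gamma)+\ell_c(\gamma))$.
\end{theorem}

By continuity in $q$, we may assume that the zeros are simple. Every simple
curve is a projective limit of arbitrarily long simple curves, so we may
also assume that $\ell_t(\gamma)\ge1$ for $t=a,0,c$. Put
$L=\ell_a(\gamma)+\ell_c(\gamma)$. All constructions below are
$\gamma$-invariant unless stated otherwise, and \emph{all totals are taken
modulo $\gamma$}.

We first find economical representatives of $\gamma$ at times $a$ and $c$.
They provide half-balls along $G$ with little total curvature, and through
these we draw a representative at time $0$. The constants $C_0,C_1$ are
large absolute constants, and $\epsilon$ is a small one.

\subsection{Representatives of small quasihyperbolic length}
In this subsection we work at one time $t\in\{a,c\}$. The
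\emph{quasihyperbolic length}, or qh-length, of a path is $\int ds/d$. It
can be far larger than the hyperbolic length in an expanding annulus, so we
record passages through such annuli separately.

A \emph{jump} $\tau$ consists of a strip $F$ crossed by $G$, one of its
half-planes $P$, a number $H\ge C_0g$, and points $y_1,y_2\in P$ such that
\begin{enumerate}
\item[(J1)] $P(\lambda e^H)$ contains at most three
 $\langle\alpha\rangle$-orbits of lifts of each zero;
\item[(J2)] $\lambda\le T(y_i)\le\lambda e^H/10$ and
 $|\log(T(y_i)/d(y_i))|\lesssim g$.
\end{enumerate}
Its \emph{chord} is the segment between the feet of $y_1$ and $y_2$. If the
chord has length $n\lambda$, the \emph{cost} of the jump is
\[
 \mathfrak c_\tau=g\bigl(1+\log(H/g)+n/H\bigr).
\]
Note that $g+\log H+\log(1+n)\lesssim\mathfrak c_\tau$. By (J1), the curve
$\{T=s\}$ has length at most $\lambda+Cgs$ modulo $\alpha$ when
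$s\le\lambda e^H$. The annulus $P(\lambda e^H)/\langle\alpha\rangle$
therefore has modulus $\gtrsim H/g$, and
\begin{equation}\label{eq:short}
 \ell_t(\alpha)\lesssim g/H.
\end{equation}
As $C_0$ is large, the curves of two jumps at time $t$ are equal or
disjoint.

\begin{proposition}\label{prop:route}
There is a $\gamma$-invariant concatenation of arcs and jumps in which the
total qh-length of the arcs and the total cost of the jumps are
$O(g\,\ell_t(\gamma))$. Each strip carries at most two of the jumps.
\end{proposition}

\begin{proof}
For each closed geodesic shorter than a small absolute constant, remove an
annulus of modulus $2$ from both ends of its standard collar \cite{Buser}.
This leaves a cylinder $\mathcal C=[0,m]\times\mathbb R/\mathbb Z$ with
$m\ge2$ and conformal coordinate $\zeta=\xi+i\theta$. The simple hyperbolic
geodesic $\gamma$ meets $\mathcal C$ only in crossing arcs. An arc making
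$n_0$ turns has length $\gtrsim\log m+n_0/m$. Outside these cylinders we
use disk charts of a fixed hyperbolic size. In every chart, write the
quadratic differential as $\phi\,d\zeta^2$, and let $\delta_j$ be the chart
distance to its zero $\zeta_j$.

\step{Step 1: a local estimate.}
We claim that
\begin{equation}\label{eq:local}
 |\phi'/\phi|\lesssim g+\sum_{\delta_j\le1}1/\delta_j.
\end{equation}
In our charts the hyperbolic density and its logarithmic gradient are
bounded, so it suffices to estimate $\nabla\log\rho$. Let $U_{z,p}$ be
harmonic on $X_t\setminus\{z,p\}$ with logarithmic singularities of
coefficients $1$ and $-1$. Comparing Laplacians shows that $-2\log\rho$ is,
up to a constant, the sum over the $4g-4$ zeros $z$ of the hyperbolic
average of $U_{z,p}$ in $p$.

Every level set of $U_{z,p}$ has flux $2\pi$, so $U_{z,p}$ has Dirichlet
integral $2\pi$ on $\{s<U_{z,p}<s+1\}$. On an embedded chart disk of radius
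$r$ avoiding $z$ and $p$, a holomorphic function with real part $U_{z,p}$
can therefore cover only disks of bounded radius. Bloch's theorem gives
$|\nabla U_{z,p}|\lesssim1/r$ at the center. Averaging in $p$ and summing
in $z$ proves \eqref{eq:local}.

If $|\phi'/\phi|\lesssim Q$ on a disk of radius $\gtrsim1/Q$ about $\zeta$,
then $d\gtrsim|\phi|^{1/2}/Q$ at $\zeta$. So the qh line element there is
$O(Q)|d\zeta|$. In particular, it is bounded by the right side of
\eqref{eq:local}.

\step{Step 2: the complement of the cylinders.}
Call a point \emph{tame} if $\sum_j\log^+(1/\delta_j)\le Cg$ there. Most
points of any chart segment of fixed length are tame. Join two nearby tame
points by a broken line through a random third point. By Step~1 its
expected qh-length is $O(g)$. Thus the parts of $\gamma$ outside the
cylinders, with their endpoints moved to tame points, can be replaced by
arcs of total qh-length $O(g\,\ell_t(\gamma))$. It remains to replace each
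crossing arc at a price $O(g(\log m+n_0/m))$.

\step{Step 3: an axial line.}
Let $h(\xi)$ be the mean of $\log|\phi|^{1/2}$ on the circle at $\xi$. It
is convex, with $h'\in\pi\mathbb Z$ and $|h'|\lesssim g$. Sum over the
zeros within distance $1$ of $\mathcal C$. The function
$\phi'/\phi-\sum_j\pi\coth\pi(\zeta-\zeta_j)$ is holomorphic, and it is
$O(g)$ by \eqref{eq:local} and the mean value property. Its nonconstant
Fourier modes decay exponentially in $\delta_\partial$, the distance to
$\partial\mathcal C$ plus one. Hence
\begin{gather}
 |\phi'/\phi-2h'|\lesssim
 E:=\sum_j\frac1{\delta_j(1+\delta_j)}+\frac g{\delta_\partial^2},\notag\\
 \log|\phi|^{1/2}=h-\tfrac12\sum_j\log^+(1/\delta_j)+O(g).\label{eq:height}
\end{gather}
Put $\delta=\min\{\delta_\partial,\min_j\delta_j\}$. By Step~1, the qh line
element is $O(Q)|d\zeta|$ with $Q=|h'|+E+1/\delta$. Since
$\iint E\lesssim g$, some line $\theta=\mathrm{const}$ has tame endpoints
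and satisfies $\int E\,d\xi\lesssim g$. On it,
$\int d\xi/\delta\lesssim g\log m$. Any part of this line on which $h$
varies by $O(g)$ thus has qh-length $O(g\log m)$.

\step{Step 4: the jumps.}
Suppose that $H^*=h(m)-\min h\ge2C_0g$. By \eqref{eq:height}, the circle at
$\xi$ has flat length at most $e^{h(\xi)+Cg}$. In particular
$\lambda\le e^{\min h+Cg}$. Radial projection and Jensen's inequality show
that a path from $\zeta$ to chart distance $1/4$ has flat length at least
$e^{h(\xi)-Cg}$.

A point at distance $T$ from a strip of the core curve lies on an essential
loop of length at most $\lambda+2T$. Conversely, a loop homotopic to the
core through a point at distance $T$ from the corresponding strip $F$ has
length $\gtrsim T$, because $\{T=s\}$ has length at least $\pi s$ modulo
$\alpha$. Choose $\xi_1<\xi_2$ in the increasing part of $h$ with
\[
 h(\xi_1)=\min h+C_0g/2,\qquad h(\xi_2)=h(m)-C_0g/2.
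\]
Then $\{\xi\ge\xi_1\}$ misses the image of $F$ in $S$. Its lift lies in one
half-plane $P$, and on it $T\ge\lambda$ and $\log T=h+O(g)$, with a
constant independent of $C_0$. Let $\Lambda$ be the lift of the circle
$\xi=m$, and define $H$ by $2\lambda e^H=\dist(F,\Lambda)$. Then
$H\ge H^*/2$. Let $y_i$ be the point of the axial line at $\xi_i$.

The bounds on $T(y_i)$ in (J2) are now clear, and $d\le T+\lambda\le2T$. A
unit axial segment at $y_i$ has qh-length $O(g)$ and flat length at least
$e^{h-Cg}$. Since $\log d$ is $1$-Lipschitz for qh-length, (J2) follows.

For (J1), let $V$ be the open region between $\partial P$ and $\Lambda$,
and let $f\notin\langle\alpha\rangle$ be a deck transformation. The line
$f\Lambda$ misses $\partial V$ and has other endpoints, so it misses
$\overline V$. If $V$ met $fV$, it would therefore meet the geodesic
$f\partial P$. This geodesic misses $\Lambda$, and by convexity its
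distance to $F$ is nondecreasing in one direction. It would stay in $V$ in
that direction and share an endpoint with $F$, which is impossible. Hence
$V/\langle\alpha\rangle$ embeds in $S$. Every zero in $P(\lambda e^H)$ has
angle at least $\pi$ in $V$, out of a total of $3\pi$. This proves (J1).

Between $y_1$ and $y_2$ we have $h'\ge\pi$, so $Q\lesssim h'+E$ and the
axial arc has qh-length $O(H)$. The disks $B(y,d(y)/4)$ along it miss $F$.
Lemma~\ref{lem:strip}(a) gives $n\lesssim H$. By \eqref{eq:short},
$H\lesssim gm$. We replace this arc by a jump, of cost $O(g\log m)$. The
end $\xi=0$ is treated in the same way. On the rest of the axial line, $h$
varies by $O(g)$.

\step{Step 5: the turns.}
Suppose that $h$ varies by at most $2C_0g$ on $[0,m]$, or is constant on an
interval of length $m/2$. On that interval $\iint(|h'|+E)\lesssim g$, and
$\delta\gtrsim m/g$ on at least half of the circles. One circle therefore
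has qh-length $O(g/m)$, and we make the $n_0$ turns along it. Otherwise $h$
has total variation at least $\pi m/2$, so one end carries a jump with
$H\gtrsim m$. We put the turns into this jump by translating $y_2$. Its
cost increases by $O(gn_0/m)$.
\end{proof}

\subsection{A scale function along the flat geodesic}
Apply Proposition~\ref{prop:route} at both times $a$ and $c$. For a jump at
time $t$, the symbols $\lambda$, $T$, $P(\cdot)$ and the word ``foot''
still refer to $D_t$, while $\lambda_0\ge\lambda$ denotes the
$D_0$-translation length. All other distances, half-balls and curvatures,
and the function $w$, refer to $D_0$ unless stated otherwise. We
distinguish two types of jumps and give each jump a radius $R$:
\[
 \text{type I: }\ \lambda_0\le\lambda e^{H/2},\quad R=H\lambda_0;\qquad
 \text{type II: }\ \lambda_0>\lambda e^{H/2},\quad R=H\lambda.
\]
In both cases $R\le\lambda e^H/10$. For type II,
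$R\le\lambda_0e^{-H/4}$. For type I, the proof of \eqref{eq:short} also
applies at time $0$, because $D_0$-neighborhoods are contained in
$D_t$-neighborhoods. Hence
\begin{equation}\label{eq:short0}
 \ell_0(\alpha)\lesssim g/H\qquad\text{for type I.}
\end{equation}
In particular, the curves of any two type I jumps are equal or disjoint.

Let $Z^\circ=\{u\in Z:\dist(u,\partial Z)\ge C_1\lambda_0\}$. For a type I
jump $\tau$, let $I_\tau$ be the interval of points of $Z^\circ$ within
$2R$ of the chord.

\begin{proposition}\label{prop:scale}
There are a positive $1$-Lipschitz function $r$ on $G$ and a set of
\emph{marked} pairs $(z,\pm)$, of total curvature $O(gL)$, with the
following properties.
\begin{enumerate}
\item[(a)] Call $u\in G$ \emph{regular} if all the curvature of some
half-ball of radius $r(u)/2$ at $u$ is marked. If $u$ is not regular, then
$u\in I_\tau$ for a type I jump $\tau$, and
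$\lambda_0\le r(u)\le\min\{R,\dist(u,\partial Z)/2\}$.
\item[(b)] A half-ball at $u$ without curvature has radius at most $r(u)$.
\item[(c)] Let $u_0,u_1,\dots$ proceed along $G$ with
$D_0(u_j,u_{j+1})=r_j/100$, where $r_j=r(u_j)$. Then
$\sum_jw(r_j)\lesssim gL$.
\end{enumerate}
\end{proposition}

The sequence $(u_j)$ need not be $\gamma$-invariant. Sums over $j$ are
understood as upper long-run averages per fundamental segment of $\gamma$.

\begin{proof}
\step{Step 1: a function for each time.}
Fix $t\in\{a,c\}$. A \emph{node} is a pair $(y,p)$ with center
$y\in\widetilde S$ and size $p>0$. Two nodes are adjacent if their sizes
differ by a factor at most $10$ and $D_t(y,y')\le10\min\{p,p'\}$. A
\emph{stack} is a sequence of nodes with one center and doubling sizes.
Subdivide the arcs into pieces of qh-length at most $1/10$, and take the
following nodes, with $d$ measured at time $t$:
\begin{enumerate}
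\item[(i)] the nodes $(y,d(y))$ at the subdivision points;
\item[(ii)] for each jump, $O(g)$ nodes at $y_i$ with sizes passing from
$d(y_i)$ to $T(y_i)$, and $O(1+n/H)$ nodes of size $R$ along the chord at
$D_t$-spacing at most $R$;
\item[(iii)] for each jump, a stack at the foot of $y_i$ with sizes between
$T(y_i)$ and $R$; for type I, also a stack with sizes from $\lambda_0$ to
$R$ at each end of $Z$ lying within $D_t$-distance $5R$ of the chord.
\end{enumerate}
These nodes form a connected graph. There are $O(gL)$ nodes in (i) and
(ii), and $O(L)$ stacks. A stack has $O(H)$ nodes and
$\#\Sigma\lesssim g$, so the sum of $w(p)$ over a stack is
$O(\mathfrak c_\tau)$. Therefore
\begin{equation}\label{eq:nodes}
 \sum_{(y,p)}w(p)\lesssim gL.
\end{equation}
Define $r_t(u)=\min_{(y,p)}\{D_t(u,y)+p\}$. Let $r_*(u)$ be the largest
radius of a half-ball at $u$ without curvature, and put
\[
 r(u)=\max\Bigl\{\epsilon r_a(u),\ \epsilon r_c(u),\ r_*(u),\
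 \sup_{\tau\text{ of type I}}\bigl(\lambda_0-\dist(u,I_\tau)\bigr)\Bigr\}.
\]
This function is positive and $1$-Lipschitz, and (b) holds.

\step{Step 2: the marked zeros.}
Form a polygon $\Pi_t$ as follows. Straighten each piece of the arcs, and
replace each jump by three sides: the perpendicular from $y_1$, the chord,
and the perpendicular to $y_2$. This polygon has $O(gL)$ corners. Mark the
pairs counted by Lemma~\ref{lem:odd} for $\Pi_a$ and for $\Pi_c$.

For a type II jump, call $u\in Z^\circ$ \emph{low} if it is within $R$ of
the wall $\partial P$ and $\max\{r_a(u),r_c(u)\}\le6R$. For any jump, let
$\pr$ be the $D_0$-projection to $\partial P$. Mark, on both sides, each
zero $z\in P(\lambda e^H)$ for which $\pr z$ is within $2C_1$ periods of
$\pr v$, where $v$ is an end of the chord, an end of $Z$, an end of
$I_\tau$, or a low point. By (J1), one point $v$ accounts for $O(g)$ zeros.
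It remains to show that maximal $\lambda_0$-separated sets of low points,
one for each type II jump, have $O(L)$ elements in total.

Consider the jumps at time $c$; the other case is symmetric. Let $u$ be
low. There is a node of time $a$ with $D_a(u,y)+p\le6R$. Follow a simple
path of adjacent nodes from it until the sizes add up to $\lambda_0$. We
pass $\gtrsim\log(\lambda_0/R)\gtrsim g$ nodes, all centered in the
$D_a$-ball $B_u$ of radius $C\lambda_0$ about $u$. At time $a$, give mass
$1$ to the center of each node in (i) and (ii), and mass $g$ to the center
of each stack. The total mass is $O(gL)$, and each $B_u$ has mass
$\gtrsim g$.

For points of $Z$ at least $\lambda_0$ apart we have $D_c\le D_0/2$, and
hence $D_a\ge D_0/2$ by \eqref{eq:D}. If $W=0$, this follows from
$\lambda\ll\lambda_0$. If $W>0$, it follows because the existence of a low
point forces $Z$ to be nearly parallel to the wall. So the $D_a$-projection
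of $B_u$ to $G$ lies within $O(\lambda_0)$ of $u$. As $C_1$ is large,
Lemma~\ref{lem:strip}(c) shows that the balls $B_u$ have bounded overlap.
Their number is therefore $O(L)$.

\step{Step 3: proof of \textup{(a)}.}
The \emph{cloud} of a jump is the set of zeros in $P(2R)$ whose feet are
within two periods of the chord. We claim that, for every $u$ and $t$,
there is a half-ball of radius $\epsilon r_t(u)$ at $u$ all of whose
unmarked zeros lie in clouds of time $t$.

Modify $\Pi_t$ to a curve $\Pi_t'$ by realizing each jump differently. Move
from $y_1$ along a perpendicular to $\{T=R\}$, follow this level curve, and
move along a perpendicular to $y_2$. For $y\in\Pi_t'$, put $p(y)=T(y)$ on
these paths and $p(y)=d(y)$ elsewhere, both at time $t$. The choice of
nodes gives $r_t(u)\lesssim D_t(u,y)+p(y)$.

If the ball $B=B(u,\epsilon r_t(u))$ meets $\Pi_t'$ at $y$, it therefore
lies in the $D_t$-ball of radius $p(y)/2$ about $y$. By
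Lemma~\ref{lem:strip}(a), every zero in that ball is marked or in a cloud.
If $B$ misses $\Pi_t'$, one of its halves is odd for $\Pi_t'$. Projection
along perpendiculars deforms $\Pi_t'$ to $\Pi_t$ through a closed set whose
zeros are marked or in clouds. At any other zero of that half, the parities
for $\Pi_t$ and $\Pi_t'$ agree, so the zero is marked on that side. This
proves the claim.

Now suppose that $r(u)=\epsilon r_t(u)$ and that this half-ball contains an
unmarked zero $z$ in the cloud of $\tau$. Since $z$ is within
$D_t$-distance $3R$ of the chord, the nodes on the chord and the stacks at
$\partial Z$ give
\begin{equation}\label{eq:cap}
 r_t(u)\le6\min\{R,\ \lambda_0+\dist(u,\partial Z)\}.
\end{equation}
If $\dist(u,\partial Z)\le C_1\lambda_0$, then $z$ is within
$2C_1\lambda_0$ of $\partial Z$ and would be marked. If $u\notin Z$ and
$\dist(u,\partial Z)>C_1\lambda_0$, Lemma~\ref{lem:strip}(a) and
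\eqref{eq:cap} show that $B$ misses $F$ and projects within four periods of
an end of $Z$. Again $z$ would be marked. So $u\in Z^\circ$, and
$D_0(u,z)\le R$. For type II, the point $u$ would be low and $z$ would be
marked. Thus $\tau$ has type I. The geodesic from $u$ to $z$ leaves $F$
within four periods of the chord, so $u\in I_\tau$. The bounds in (a)
follow from \eqref{eq:cap} and the definition of $r$.

If $r(u)=r_*(u)$, then $u$ is regular. Finally, suppose that
$r(u)=\lambda_0-\dist(u,I_\tau)$. If $u\in I_\tau$, the bounds in (a) hold.
Otherwise $u$ is within $\lambda_0$ of an end of $I_\tau$, and the
half-ball facing $P$ contains only marked zeros.

\step{Step 4: proof of \textup{(c)}.}
By \eqref{eq:D}, each $j$ satisfies $D_t(u_j,u_{j+1})\ge r_j/200$ for $t=a$
or $t=c$. Fix $t$ and consider these $j$. Since $r_t(u_j)\le r_j/\epsilon$,
following adjacent nodes produces a set $\mathcal N_j$ of nodes with
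$D_t(u_j,y)+p\lesssim r_j$ whose sizes add up to at least $r_j$. By
\eqref{eq:w},
\[
 w(r_j)\le\sum_{\mathcal N_j}\frac p{r_j}\,w(r_j)
 \lesssim\sum_{\mathcal N_j}\Bigl(\frac p{r_j}\Bigr)^{1/2}w(p).
\]
The segments $[u_j,u_{j+1}]$ have disjoint interiors and lie on one
$D_t$-geodesic. A given node thus belongs to $O(1)$ sets $\mathcal N_j$
with $r_j$ in a given dyadic range. Sum the geometric series and apply
\eqref{eq:nodes}.
\end{proof}

\subsection{Wide cylinders}
The next lemma handles the second alternative of Lemma~\ref{lem:density}.
Subscripts indicate the metric.

\begin{lemma}\label{lem:wide}
There is an absolute constant $A$ such that
$\sum_F\log(|Z|_0/\lambda_0)\lesssim gL$, where $F$ runs over the strips
crossed by $G$ with $W_0\ge100\lambda_0$ and $|Z|_0\ge A\lambda_0$.
\end{lemma}

\begin{proof}
The curves of these strips are short on $X_0$, so the segments $Z$ have
disjoint interiors. Since $Z$ and the walls are straight,
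$(|Z|_t/\lambda_t)^2$ is a fractional linear function of $e^{4t}$. Hence
$N=|Z|_t/\lambda_t\ge|Z|_0/\lambda_0$ for $t=a$ or $t=c$. Work at this
time, omit its subscript, and put $\mu=W/\lambda$.

If $N\le(1+\mu)^2$, then $\mu$ is large and $\gamma$ crosses a hyperbolic
collar of width $\gtrsim\log\mu\gtrsim\log N$. These strips contribute
$O(L)$. Assume from now on that $N>(1+\mu)^2$, so that $Z$ is nearly
parallel to the walls.

We claim that a side $\sigma$ of $\Pi_t$ with
$|\sigma\cap F|\ge10(W+\lambda)$ is the chord of a jump on $F$. It does not
come from an arc, because $d\le W+\lambda$ on $F$. So it belongs to a jump
with data $F',P',\lambda',H'$, and it suffices to show that $F'=F$. If
$\sigma$ is the chord and $|\sigma\cap F|>\lambda'$, then $\sigma\cap F$
passes through a zero and so lies in a wall of $F$. The angle on the side
of $F$ equals $\pi$ along a full period of $F'$, which forces $F'=F$. In
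the remaining cases $|\sigma\cap F|\le\lambda'e^{H'}/10$. The geodesic
$\partial P'$ either crosses $F$ in a straight segment or misses its
interior, so $P'$ contains the projection of $\sigma\cap F$ to one wall of
$F$. Then $P'(\lambda'e^{H'})$ contains four zeros of one
$\langle\alpha\rangle$-orbit, and (J1) gives $F'=F$.

By Lemma~\ref{lem:strip}(a), a point whose projection to $G$ is interior to
$Z$ has its projection to $F$ within $O(W+\lambda)$ of that point of $Z$.
The claim and the same lemma now show that the projection of a side to $G$
covers a length $O(W+\lambda)$ of $Z$. The only exceptions are the chords
on $F$, which cover at most $n\lambda+O(W+\lambda)$.

Let $k_F$ count the nonexceptional sides whose projection meets the
interior of $Z$. For large $A$ none of them covers $Z$, so each side is
counted for at most two strips, and $\sum_Fk_F\lesssim gL$. Since $\Pi_t$
projects onto $G$, either $\sqrt N\lesssim k_F$, or $N\lesssim n$ for a
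jump $\tau$ on $F$. In the latter case $\log N\lesssim\mathfrak c_\tau$.
Summing over $F$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}
We work at time $0$ with the sequence $(u_j)$ of
Proposition~\ref{prop:scale}. For regular $u_j$, choose a half-ball $B_j$
as in (a), and let $\nu_j$ be its curvature. Let $x_j\in B_j$ be the point
at distance $r_j/10$ on a ray perpendicular to $G$ at $u_j$. Since $r$ is
$1$-Lipschitz, the $B_j$ have bounded overlap. Hence
\begin{equation}\label{eq:nu}
 \sum_j\nu_j\lesssim gL.
\end{equation}

\step{Step 1: two consecutive regular points.}
If $B_j$ and $B_{j+1}$ lie on the same side of $G$, join $x_j$ to $x_{j+1}$
along a curve equidistant from $G$ and then along the ray at $u_{j+1}$.
Otherwise use the broken geodesic $x_ju_ju_{j+1}x_{j+1}$. The
$r_j/20$-neighborhood of this path lies in $B_j\cup B_{j+1}$.
Lemma~\ref{lem:area} gives
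\[
 \dH(x_j,x_{j+1})\lesssim1+\nu_j+\nu_{j+1}.
\]
By \eqref{eq:nu}, the indices with $\nu_j+\nu_{j+1}\ge1$ contribute
$O(gL)$.

For the other indices, the path has flat length $O(r_j)$, and $d\ge r_j/20$
on it. Consider a point $x$ of the path. In the first alternative of
Lemma~\ref{lem:density}, we get $\rho(x)\lesssim w(r_j)/r_j$. The same
holds in the second alternative if $r_j\le100A\lambda_0$, because
\eqref{eq:w} then gives $1/w(r_j)\lesssim d(x)/r_j$. If this bound holds
along the whole path, then $\dH(x_j,x_{j+1})\lesssim w(r_j)$. Such indices
contribute $O(gL)$ by Proposition~\ref{prop:scale}(c).

In the remaining case, the path enters a strip $F$ with
$100A\lambda_0<r_j\le W_0/5$. A wall has a zero in every period, so it
cannot penetrate the zero-free region around the path deeper than
$\lambda_0$. Hence $G\cap B(u_j,r_j/5)$ lies within $\lambda_0$ of $F$. By
Lemma~\ref{lem:strip}(a), $u_j\in F$ and $|G\cap F|\ge r_j/5$. We have
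$G\not\subset F$ because $\ell_0(\gamma)\ge1$, so $G$ crosses $F$ by
Lemma~\ref{lem:strip}(b). Proposition~\ref{prop:scale}(b) and
Section~\ref{sub:half} give $\dist(u_j,\partial Z)\le r_j$. For a given $F$
there are thus $O(\log(|Z|_0/\lambda_0))$ such indices, each contributing
$O(1)$. By Lemma~\ref{lem:wide} their total is $O(gL)$.

\step{Step 2: points which are not regular.}
For a type I jump $\tau$, let $\Gamma_\tau$ be the part of the curve
$\{y\in P:D_0(y,F)=\lambda_0\}$ which projects within $4R$ of the chord. It
spans $O(n+H)$ periods. By (J1) and Lemma~\ref{lem:area}, one period of
this curve has hyperbolic diameter $O(g)$. The displacement formula for a
hyperbolic isometry gives
\[
 \dH(y,\alpha^ky)\le\dH(y,\alpha y)+2\log k+k\,\ell_0(\alpha).
\]
By \eqref{eq:short0}, the hyperbolic diameter of $\Gamma_\tau$ is therefore
$O(\mathfrak c_\tau)$. If $u_j$ is not regular, label $j$ by a jump $\tau$
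as in Proposition~\ref{prop:scale}(a), and choose any $x_j\in\Gamma_\tau$.
For $i=j\pm1$ we have $u_i\in Z$, $\dist(u_i,\partial Z)>\lambda_0$ and
$\lambda_0/2\le r_i\le2R$.

Suppose that $u_i$ is regular. Descend from $x_i$ along its ray to distance
$\lambda_0/20$ from $G$. Lemma~\ref{lem:area}, applied to dyadic pieces,
bounds the hyperbolic displacement by $O(\log H+\nu_i)$. If necessary,
cross $G$ to the same distance on the side facing $P$; this adds
$O(g+\nu_i)$. Then move perpendicularly to the wall until reaching
$\Gamma_\tau$, staying at distance $\gtrsim\lambda_0$ from the opposite
half-plane. The part in $F$ at distance more than $\lambda_0$ from $P$ has
hyperbolic length $O(\log H)$, since $\rho\le2/d$. The rest has diameter
$O(g)$ by (J1) and Lemma~\ref{lem:area}. Altogether
\[
 \dH(x_i,x_j)\lesssim\nu_i+\mathfrak c_\tau.
\]

Suppose instead that $i$ has a label $\tau'$. By
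Lemma~\ref{lem:strip}(c), $\tau$ and $\tau'$ have the same strip. If they
have the same half-plane, then $\Gamma_\tau$ meets $\Gamma_{\tau'}$.
Otherwise $W_0\lesssim R+R'$, and a perpendicular across $F$ at $u_j$ joins
the two curves. It is estimated as above. In either case
$\dH(x_i,x_j)\lesssim\mathfrak c_\tau+\mathfrak c_{\tau'}$.

\step{Step 3: summation.}
Follow the sequence $(x_j)$. On reaching an index with label $\tau$, pass
directly to the last index with that label, at a hyperbolic distance
$O(\mathfrak c_\tau)$. Each jump then enters the estimates at most three
times. By Steps 1 and 2, \eqref{eq:nu} and Proposition~\ref{prop:route},
the distance traveled over $k$ fundamental segments of $G$ is at most
$CkgL+o(k)$. The points $x_j$ stay within bounded distance of $G$, so this
distance is at least $k\ell_0(\gamma)-o(k)$. Hence
$\ell_0(\gamma)\lesssim gL$. \qed

\section{Quasi-convexity of energy functions}\label{sec:energy}

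For a closed curve $\gamma$, put
$\tr_X(\gamma)=2\cosh(\ell_X(\gamma)/2)$. D.~Thurston
\cite[Theorem~2]{DT} proved that a curve diagram without null-homotopic
components or nugatory crossings has nonnegative integer coefficients in
the bracelets basis of the twisted skein algebra of $S$. A hyperbolic
structure determines a character of this algebra, which takes the $k$-fold
bracelet of a simple curve $\delta$ to $\tr_X(\delta^k)$. Applying this to
a taut diagram of an essential closed curve $\gamma$, we obtain a finite
expansion
\begin{equation}\label{eq:skein}
 \tr_X(\gamma)=\sum_i\prod_j\tr_X\bigl(\delta_{ij}^{\,k_{ij}}\bigr)
 \qquad\text{for all }X\in\mathcal T(S).
\end{equation}
Here the $\delta_{ij}$ are simple, the $k_{ij}$ are positive integers,
terms may be repeated, and an empty product equals $1$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
\step{Step 1: all closed curves.}
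For $x,y\ge0$ and $K\ge1$,
\[
 2\cosh K(x+y)\le(2\cosh(x+y))^K\le(2\cosh x)^K(2\cosh y)^K.
\]
So \eqref{eq:hyp} gives $\tr_Y\le\tr_X^K\tr_{X'}^K$ on powers of simple
curves. This inequality is preserved by products. It is also preserved by
sums, since $\sum_iA_i^KB_i^K\le(\sum_iA_i)^K(\sum_iB_i)^K$ for positive
numbers. By \eqref{eq:skein},
\begin{equation}\label{eq:trace}
 \tr_Y(f)\le\tr_X(f)^K\tr_{X'}(f)^K\qquad(f\in\pi_1(S)).
\end{equation}
Take $f=\gamma^k$ and let $k\to\infty$. This proves \eqref{eq:hyp} for
every closed curve.

\step{Step 2: displacements.}
Write $f_X$ for the isometry of $\mathbb H^2$ given by $f$ in a Fuchsian
representation of $X$, and also for either of its lifts to
$\mathrm{SL}_2(\mathbb R)$. For the standard base point $o$, we have
$\|f_X\|^2=2\cosh\dH(o,f_Xo)$. The representation of $Y$ is absolutely
irreducible, so there are $f_1,\dots,f_4\in\pi_1(S)$ whose images span the
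$2\times2$ matrices. Then $\|f_Y\|$ is bounded by a fixed multiple of
$\max_i\tr_Y(ff_i)$. Applying \eqref{eq:trace} to the elements $ff_i$, we
find a number $B$, independent of $f$, with
\begin{equation}\label{eq:disp}
 \dH(o,f_Yo)\le K\dH(o,f_Xo)+K\dH(o,f_{X'}o)+B.
\end{equation}
The number $B$ depends on the three surfaces, but it is used only to ensure
convergence.

\step{Step 3: the equivariant map.}
Use the hyperboloid model in $\mathbb R^{2,1}$, and define
\[
 V(x,x')=\sum_{f\in\pi_1(S)}
 e^{-(K+1)(\dH(x,f_Xo)+\dH(x',f_{X'}o))}\,f_Yo .
\]
By \eqref{eq:disp}, the norm of a term is locally bounded by a multiple of
$e^{-2\dH(o,f_Xo)}+e^{-2\dH(o,f_{X'}o)}$. The orbits have exponential
growth rate $1$, so the series converges to a future timelike vector. Let
$\Phi(x,x')\in\mathbb H^2$ be its normalization. The map $\Phi$ is
equivariant.

We estimate it as one does for Hilbert's projective metric
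\cite{Birkhoff}. Move $(x,x')$ by a distance $s$ in the sum metric. Every
coefficient changes by a factor between $e^{-(K+1)s}$ and $e^{(K+1)s}$, and
hence so does the pairing of $V$ with any future null vector. Suppose that
$\Phi$ moves by a distance $s'$. The ratio of the pairings with the two
endpoints of the geodesic through its two positions changes by the factor
$e^{2s'}$. Thus $s'\le(K+1)s$.

\step{Step 4: energies.}
Let $u\colon M\to X$ and $u'\colon M\to X'$ be Lipschitz maps homotopic to
$u_0$. Choose lifts which are equivariant for the same homomorphism
$(u_0)_*$. Then $\Phi(\widetilde u,\widetilde u')$ is equivariant for this
homomorphism, so it descends to a Lipschitz map $v\colon M\to Y$ homotopic
to $u_0$. Almost everywhere, $|dv|\le(K+1)(|du|+|du'|)$. The triangle
inequality in $L^2(M)$ gives \eqref{eq:sqrt}.
\end{proof}

By Theorem~\ref{thm:simple}, three points $X=X_a$, $Y=X_b$, $X'=X_c$ in
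order on a Teichm\"uller geodesic satisfy \eqref{eq:hyp} with
$K\lesssim g$. Hence all length functions are $2K$-quasi-convex, and all
energy functions are $4(K+1)^2$-quasi-convex. This proves the upper bounds
in Theorems~\ref{thm:energy} and~\ref{thm:length}.

\begin{remark}
The estimate for $|dv|$ is pointwise. It shows equally that
$X\mapsto\inf_{u\simeq u_0}\|du\|_{L^p}$ is $Cg$-quasi-convex for every
$1\le p\le\infty$.
\end{remark}

\section{Sharpness of the quasi-convexity constants}\label{sec:sharp}

In the following example, two chains of branch points move past a curve as
time varies. At time $0$ they confine it to a long corridor.

\begin{proposition}\label{prop:example}
For every $g\ge20$ there are a Teichm\"uller geodesic in $\mathcal T(S)$, a
number $t_0>0$ and a simple closed curve $\gamma$ with
$\ell_{\pm t_0}(\gamma)\le4\pi$ and $\ell_0(\gamma)\gtrsim g$.
\end{proposition}

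\begin{proof}
Put $J=\lfloor g/10\rfloor$ and $n=g-J-2$.

\step{Step 1: a differential on a cylinder.}
On $\mathbb C/2\pi\mathbb Z$, let
\[
 q=(1-\cos\zeta)(2-\cos\zeta)^n\,d\zeta^2 .
\]
It has a double zero at $0$ and zeros of order $n$ at $p_\pm=\pm iy_0$,
where $\cosh y_0=2$ and so $1<y_0<2$. The real circle $\gamma_0$ is a
horizontal saddle connection of length $l\ge\pi2^{n/2}$. The imaginary
segments from $0$ to $p_\pm$ are horizontal saddle connections of a common
length $s<2$.

There is no other horizontal saddle connection. Indeed, it would be a
closed geodesic parallel to $\gamma_0$, whereas $\gamma_0$ has angle $2\pi$
on both sides. The remaining critical trajectories therefore run from
$p_\pm$ to the ends of the cylinder, and the complement of the critical
graph is a union of half-planes; see \cite{Strebel}. The two half-planes
adjacent to $\gamma_0$, glued along it, form a copy of
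$\mathbb C\setminus\bigl((-\infty,0]\cup[l,\infty)\bigr)$ on which
$q=dz^2$. The zeros $p_\pm$ appear at $z=-s\pm i0$.

Choose $J_\pm$ with $J_++J_-=2J$, $|J_\pm-J|\le1$, and $n+3+J_+$ even. Mark
the points $z=-s\pm i4^js$ for $1\le j\le J_\pm$.

\step{Step 2: the times $\pm t_0$.}
Let $f_t$ be the homeomorphism of the cylinder which fixes the critical
graph and multiplies the height in each half-plane by $e^{-2t}$. The
Teichm\"uller deformation at time $t$ is the pullback by $f_t$ of the
original conformal structure. For this structure, the relatively compact
annulus
\[
 A_t=f_t^{-1}\bigl(\{|\operatorname{Im}\zeta|<1\}\bigr)
\]
has modulus $1/\pi$ and core $\gamma_0$. The images of the marked points
under $f_t$ tend to $p_\pm$ as $t\to+\infty$, and to the ends of the
cylinder as $t\to-\infty$. Fix $t_0$ so that $A_{t_0}$ and $A_{-t_0}$
contain no marked point.

\step{Step 3: a closed surface.}
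Put $v=e^{i\zeta}$ and
\[
 q_k=\frac q{\bigl(1-(v/k)^{n+2}\bigr)\bigl(1-(kv)^{-n-2}\bigr)} .
\]
For large $k$, this differential on the sphere has only simple poles, $n+3$
on each side of $\gamma_0$. As $k\to\infty$, the poles leave every compact
subset of the cylinder and $q_k\to q$ locally uniformly. The Beltrami
coefficients at the times $\pm t_0$ converge boundedly almost everywhere.
So for large $k$, the annuli $A_{\pm t_0}$ contain no pole and have modulus
at least $1/4$ for the deformation by $q_k$.

Let $X_0$ be the double cover of the sphere branched over the poles and the
marked points. There are $2n+6+2J=2g+2$ of these, so $X_0$ has genus $g$.
The pullback of $q_k$ is holomorphic and defines a Teichm\"uller geodesic
$X_t$. Each side of $\gamma_0$ contains an even number of branch points, so
$\gamma_0$ lifts homeomorphically to a simple closed curve $\gamma$. The
annuli $A_{\pm t_0}$ lift with it, and $\ell_{\pm t_0}(\gamma)\le4\pi$.

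\step{Step 4: the time $0$.}
For $1\le j\le J-1$, consider the region
\[
 U_j=\bigl\{\tfrac12\,4^js<|z+s|<2\cdot4^js,\ \
 |\arg(z+s)|<3\pi/4\bigr\}.
\]
Since $4^J\le l$, these are disjoint disks in the slit plane of Step~1. For
large $k$, the only branch points in $U_j$ are $-s\pm i4^js$. The disks
with their two branch points are all similar. Their preimages in $X_0$ are
therefore annuli whose common modulus is an absolute constant.

The core curves of these annuli are disjoint and have bounded hyperbolic
length. They are pairwise nonhomotopic, since they lie over arcs joining
disjoint pairs of branch points. Each crosses $\gamma$ exactly once. By the
collar lemma, $\ell_0(\gamma)\gtrsim J-1\gtrsim g$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:energy}
and~\ref{thm:length}]
A positive continuous function is never $K$-quasi-convex with $K<1$. After
enlarging $C$, we may therefore assume that $g\ge20$.
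Proposition~\ref{prop:example} then settles Theorem~\ref{thm:length}.

For Theorem~\ref{thm:energy}, take a metric on $M=S$ which is a flat
product near $\gamma$, with $\gamma$ of length $1$. Insert along $\gamma$ a
flat cylinder of length $T$. For each fixed $X$,
\[
 \tfrac12T\ell_X(\gamma)^2\le\mathcal E_{\mathrm{id}}(X)
 \le\tfrac12T\ell_X(\gamma)^2+B_X,
\]
where $B_X$ does not depend on $T$. The lower bound is Cauchy--Schwarz on
each circle of the cylinder. For the upper bound, map every circle to the
geodesic of $\gamma$ at constant speed, and use a fixed map on the rest of
$S$. Apply this at $X_{-t_0}$, $X_0$ and $X_{t_0}$. For large $T$ we obtain
\[
 \mathcal E_{\mathrm{id}}(X_0)\gtrsim
 g^2\max\{\mathcal E_{\mathrm{id}}(X_{-t_0}),
 \mathcal E_{\mathrm{id}}(X_{t_0})\}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A.~F. Beardon and Ch.~Pommerenke, \emph{The Poincar\'e metric
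of plane domains}, J. London Math. Soc. (2) \textbf{18} (1978), 475--483.

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et
rigidit\'es des espaces localement sym\'etriques de courbure strictement
n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem{Birkhoff} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem},
Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{Buser} P.~Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Birkh\"auser, 1992.

\bibitem{ES} J.~Eells and J.~H. Sampson, \emph{Harmonic mappings of
Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{FR} M.~Fortier Bourque and K.~Rafi, \emph{Non-convex balls in the
Teichm\"uller metric}, J. Differential Geom. \textbf{110} (2018), 379--412.

\bibitem{KWZ} I.~Kim, X.~Wan and G.~Zhang, \emph{Quasi-convexity of energy
functions along Teichm\"uller geodesics}, arXiv:2608.30752 (2026).

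\bibitem{LR} A.~Lenzhen and K.~Rafi, \emph{Length of a curve is
quasi-convex along a Teichm\"uller geodesic}, J. Differential Geom.
\textbf{88} (2011), 267--295.

\bibitem{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. (2) \textbf{134} (1991),
455--543.

\bibitem{Minsky} Y.~N. Minsky, \emph{Harmonic maps, length, and energy in
Teichm\"uller space}, J. Differential Geom. \textbf{35} (1992), 151--217.

\bibitem{Rafi} K.~Rafi, \emph{Thick-thin decomposition for quadratic
differentials}, Math. Res. Lett. \textbf{14} (2007), 333--341.

\bibitem{Strebel} K.~Strebel, \emph{Quadratic differentials}, Springer,
1984.

\bibitem{DT} D.~P. Thurston, \emph{Positive basis for surface skein
algebras}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 9725--9732;
arXiv:1310.1959.

\bibitem{WT} W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic
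surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
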